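\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Courant-sharp eigenvalues of rectangular tori in every dimension\\ and of all flat tori in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the eigenvalues for which Courant's nodal domain theorem is an equality, on every rectangular flat torus of any dimension and on every flat torus of dimension two or three. They are the numbers $4\pi^2m^2\rho_1^2$, where $m$ is an integer with $0\le m\le \rho_2/\rho_1$ and $\rho_1\le\rho_2$ are the first two successive minima of the dual lattice. For $(\RR/\ZZ)^n$ with $n\ge2$, this leaves only $0$ and $4\pi^2$. When some closed geodesic is shorter than two wavelengths, we lower the dimension by averaging along it. Otherwise we use Pleijel's method, with Faber--Krahn-type inequalities that do not require the isoperimetric profile of a torus of high dimension.
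\end{abstract}

\section{Introduction}

According to R.~Courant \cite{CH}, an eigenfunction belonging to the $k$-th eigenvalue of the Laplacian cannot have more than $k$ nodal domains. {\AA}.~Pleijel \cite{Ple} found that a planar Dirichlet problem reaches this bound only finitely often, and P.~B\'erard and D.~Meyer \cite{BM} obtained the same conclusion on compact manifolds. Listing the cases of equality is a separate problem. It is of interest for spectral minimal partitions, since these cases give the minimal partitions that are nodal \cite{HHT}.

The list is known for a few flat tori. C.~L\'ena showed that it consists of the first two distinct eigenvalues for $(\RR/\ZZ)^2$ in \cite{Len2} and for $(\RR/\ZZ)^3$ in \cite{Len3}. P.~B\'erard and B.~Helffer \cite{BH} proved the same for the equilateral two-dimensional torus. Two-dimensional rectangular tori whose squared aspect ratio is irrational were treated by B.~Helffer and T.~Hoffmann-Ostenhof \cite{HH}; see also \cite[Section 3.5]{BNH}. There the list becomes arbitrarily long as the torus becomes thin. Related results concern Neumann rep-tiles \cite{BBF}, and Klein bottles and cylinders \cite{BHK}. We know of no earlier classification for the square torus in dimension four or more, or for all flat tori of a given dimension $n\ge 2$. The present paper extends the theorem of \cite{Len3} in both directions.

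Let us introduce some notation. We write $T=\RR^n/\Lambda$ for a flat torus, $|T|$ for its volume, $\ell(T)$ for the length of a shortest non-zero vector of $\Lambda$, and $\Lambda^*$ for the dual lattice. The \emph{rectangular} tori are
\[T(a_1,\dots,a_n)=\RR/a_1\ZZ\times\dots\times\RR/a_n\ZZ .\]
The eigenvalues $\lambda_1(T)\le\lambda_2(T)\le\cdots$ of $-\Delta$ are the numbers $4\pi^2|\xi|^2$, $\xi\in\Lambda^*$. We let $\kappa(\lambda)$ be the least $k$ with $\lambda_k(T)=\lambda$. For a real eigenfunction $u$, we let $\nu(u)$ be the number of its \emph{nodal domains}, the components of $\{u\ne0\}$.

\begin{thm}[Courant]\label{thmCourant}
A real eigenfunction $u$ with eigenvalue $\lambda$ satisfies $\nu(u)\le\kappa(\lambda)$.
\end{thm}

The eigenvalue $\lambda$ is \emph{Courant-sharp} if equality holds for some $u$. For $i=1,2$, let $\rho_i$ be the least radius of a closed ball about the origin containing $i$ linearly independent vectors of $\Lambda^*$.

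\begin{thm}\label{thmMain}
Let $T$ be a flat torus of dimension $n\ge2$. Assume that $T$ is rectangular or that $n\le3$. Then the Courant-sharp eigenvalues of $T$ are exactly
\[4\pi^2m^2\rho_1^2,\qquad m=0,1,\dots,\lfloor\rho_2/\rho_1\rfloor .\]
\end{thm}

For $T(a_1,\dots,a_n)$ with $a_1\ge\dots\ge a_n$, these are the numbers $4\pi^2m^2/a_1^2$ with $0\le m\le a_1/a_2$. No assumption on multiplicities is made.

\begin{cor}
For every $n\ge2$, the eigenvalue $\lambda_k((\RR/\ZZ)^n)$ is Courant-sharp if and only if $k\le 2n+1$.
\end{cor}

We expect Theorem \ref{thmMain} to hold for non-rectangular tori of dimension $n\ge4$ as well, but we have not proved this; see Remark \ref{remOpen}.

By scaling, it is enough to decide when the eigenvalue $4\pi^2$ is Courant-sharp. We set
\[N(T):=\sharp\{\xi\in\Lambda^*:|\xi|<1\},\qquad\text{so that}\qquad\kappa(4\pi^2)=N(T)+1 .\]
When $\ell(T)\ge2$, we use Pleijel's strategy, as in \cite{Len2,Len3,BH}. Section \ref{secFK} bounds the volume of a nodal domain from below, and Section \ref{secCount} bounds $N(T)$ from below. Section \ref{secReduc} compares the two and rules out all these tori at once. Section \ref{secSym} deals with $\ell(T)<2$ by passing to a torus of dimension $n-1$, and the theorem follows by induction. The numerical work consists of finitely many evaluations of explicit functions.

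\section{Faber--Krahn-type inequalities}\label{secFK}

On a Riemannian manifold $M$, possibly with a weighted measure, we set
\[Q(f):=\int_M\left(|\nabla f|^2-4\pi^2|f|^2\right),\qquad v(M):=\inf\left\{|\{f\ne0\}|:\ f\in H^1(M)\setminus\{0\},\ Q(f)\le0\right\}.\]
No boundary condition is imposed. If $-\Delta u=4\pi^2u$ on $T$ and $D$ is a nodal domain of $u$, then $Q(u1_D)=0$. Hence
\begin{equation}\label{eqPleijel}
\nu(u)\le |T|/v(T).
\end{equation}

Let $I_X(s)$ be the least perimeter of a set of volume $s\in(0,|X|)$ in a flat torus $X$. For a circle, $I_X=2$. We use two further results, from \cite[Section 7]{HHM} and from E.~Milman \cite[Theorem 1.2]{Mil} respectively:
\begin{align}
I_{T(a,a)}(s)&=\min\left\{\sqrt{4\pi s},\ 2a,\ \sqrt{4\pi(a^2-s)}\right\},\label{eqIso2}\\
I_{T(a,a,a)}(s)&=(36\pi)^{1/3}s^{2/3}\qquad\text{for } s\le0.1205\,a^3.\label{eqIso3}
\end{align}
The second is stated in \cite{Mil} for the cube, which is equivalent by reflection. We also recall that $I_X$ is concave and symmetric, and so non-decreasing up to $|X|/2$ (see \cite[Section 2]{Mil}). The whole profile of $T(a,a,a)$ is the subject of the recent preprint \cite{OAI}, which we do not need.

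The next lemma is a version of the usual comparison with a one-dimensional model (see \cite{Ros}), in which the model may have smaller volume than the fibre. Given a smooth positive function $F$ on $(0,Z)$, let $Y_F$ be this interval with Lebesgue measure and metric $ds^2/F(s)^2$.

\begin{lem}\label{lemSym}
Let $X$ be a flat torus. Let $E\to M$ be a bundle which is locally the Riemannian product of $X$ and an open subset of $M$, with the product measure. If $Z\le|X|$ and $F\le I_X$ on $(0,Z)$, then $v(E)\ge v(Y_F\times M)$.
\end{lem}

\begin{proof}
Take $f\ne0$ with $Q(f)\le0$. For $y\in M$, let $g(\cdot,y)$ be the non-increasing rearrangement, on $(0,|X|)$, of $|f|$ restricted to the fibre over $y$. Then $g$ and $|f|$ are equimeasurable, and
\begin{equation}\label{eqPS}
\int_0^{|X|}\!\!\int_M\left(I_X(s)^2|\partial_sg|^2+|\nabla_yg|^2-4\pi^2g^2\right)\le Q(f)\le0 .
\end{equation}
This is the P\'olya--Szeg\H{o} inequality. The first term is estimated by the co-area formula in each fibre. For the second, one applies to difference quotients, in a local trivialization, the fact that rearrangement is a contraction in $L^2$.

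If the part of the integral in \eqref{eqPS} over $s<Z$ is non-positive, we use the restriction of $g$ as a test function on $Y_F\times M$. Otherwise the part over $s>Z$ is negative, so $Q(g(s_0,\cdot))<0$ on $M$ for some $s_0>Z$. We then use $(s,y)\mapsto g(s_0,y)$. By monotonicity in $s$, in both cases the test function is non-zero and vanishes wherever $g$ does.
\end{proof}

\begin{cor}\label{corRect}
Suppose that $\Lambda$ has a basis whose Gram--Schmidt vectors have lengths $a_1,\dots,a_n$. If $0<b_i\le a_i$ for all $i$, then $v(T)\ge v(T(b_1,\dots,b_n))$.
\end{cor}

\begin{proof}
The circles parallel to the first basis vector fibre $T$ over a flat torus $T'$ with Gram--Schmidt lengths $a_2,\dots,a_n$. Apply Lemma \ref{lemSym} with $F=2$ and $Z=b_1$, and substitute $s=2|x|$, $|x|\le b_1/2$. This gives $v(T)\ge v(T(b_1)\times T')$. Now repeat the operation in the factor $T'$.
\end{proof}

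\begin{prop}\label{propFKlow}
We have
\[v\big(T(\sqrt3,\sqrt3)\big)\ge\frac1{2.173},\qquad v\Big(T\big(\sqrt{8/3},\sqrt{8/3},\sqrt{8/3}\big)\Big)\ge\frac\pi6,\qquad v\big(T(2,2,2,2)\big)\ge0.436 .\]
\end{prop}

\begin{proof}
Let $j_\alpha$ be the first positive zero of the Bessel function $J_\alpha$. The Euclidean ball with first eigenvalue $4\pi^2$ has volume $j_0^2/4\pi=0.46021\ldots>1/2.173$ in dimension two, and $\pi/6$ in dimension three. By \eqref{eqIso2} and \eqref{eqIso3}, the Euclidean isoperimetric inequality holds in the first two tori up to the larger volumes $3/\pi$ and $0.1205\,(8/3)^{3/2}>0.524$. Schwarz symmetrization gives the first two bounds.

For the third, we average over translations as in \cite{Lieb}. Take $f\ne0$ with $Q(f)\le0$, and let $\chi(x)=\prod_i\cos(\pi x_i/2)$ on $(-1,1)^4$. Put $g_t=\chi f(\cdot+t)\in H^1_0((-1,1)^4)$. The cross terms vanish on integration over $t$ in the torus, so
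\[\int\|\nabla g_t\|^2dt=\|\chi\|^2\|\nabla f\|^2+\|\nabla\chi\|^2\|f\|^2\le5\pi^2\int\|g_t\|^2dt .\]
Some non-zero $g_t$ therefore has Rayleigh quotient at most $5\pi^2$. The Faber--Krahn inequality in $\RR^4$ gives $|\{f\ne0\}|\ge j_1^4/(50\pi^2)=0.4368\ldots$
\end{proof}

In intermediate dimensions we compare the torus with Gauss space. F.~Barthe and B.~Maurey \cite{BaM} did this one coordinate at a time. Grouping the coordinates gives better constants for our purpose.

\begin{prop}\label{propFKmid}
Let $X_n=(\RR/2\ZZ)^n$, and let $p,q$ be non-negative integers, not both zero. Then
\begin{align}
v(X_{2p+3q})&\ge0.1586\cdot1.56^p\cdot2.27^q,\label{eqG2}\\
v(X_{2p+q})&\ge0.0097\cdot3.13^p\cdot1.59^q.\label{eqG4}
\end{align}
\end{prop}

\begin{proof}
Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\mathcal I=\varphi\circ\Phi^{-1}$. Then $\mathcal I(t)=\mathcal I(1-t)$ and
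\begin{equation}\label{eqGaussProfile}
\mathcal I(t)\le\min\{0.4,\ 0.637\,t^{1/2},\ 0.827\,t^{2/3}\}.
\end{equation}
Indeed, $\varphi/\Phi^\alpha$ is strictly log-concave for $0<\alpha<1$, because $(\log\Phi)''\ge-1$. For $\alpha=1/2$ its maximum is $0.6363\ldots$, reached near $-0.612$. For $\alpha=2/3$ it is $0.825\ldots$, reached near $-1.036$.

Let $\sigma=\sqrt k/2\pi$ and $F(s)=\sigma^{-1}Z\,\mathcal I(s/Z)$. We claim that $F\le I_{X_d}$ on $(0,Z)$ for
\[(k,d,Z)=(2,2,1.56),\quad(2,3,2.27),\quad(4,2,3.13),\quad(4,1,1.59).\]
For $d=1$, \eqref{eqGaussProfile} gives $F\le2$. For $d=2$, it gives $F\le4$ and $F(s)\le3.541\sqrt{\min(s,Z-s)}$, and we conclude by \eqref{eqIso2}. For $d=3$, it gives $F(s)\le4.83\,s^{2/3}$, which suffices for $s\le0.96$ by \eqref{eqIso3}. For $0.96\le s\le Z$, we have $F(s)\le4.04<I_{X_3}(0.96)\le I_{X_3}(s)$.

Fix $k$, split the torus into the corresponding factors, and apply Lemma \ref{lemSym} to each in turn. The substitution $s=Z\Phi(x/\sigma)$ identifies $Y_F$ with $\RR$, weighted by $Z$ times the Gaussian measure of variance $\sigma^2$. After rescaling to unit variance, $Q\le0$ means that the Rayleigh quotient is at most $k$. By Ehrhard's symmetrization \cite{Ehr}, half-spaces minimize the first Dirichlet eigenvalue among sets of given Gaussian measure. The half-space with first eigenvalue $k$ is $\{x_1>z_k\}$, where $z_k$ is the largest zero of the $k$-th Hermite polynomial. Thus $v$ is at least $\Phi(-z_k)$ times the product of the numbers $Z$. Finally, $z_2=1$ and $z_4=\sqrt{3+\sqrt6}$, so $\Phi(-z_2)>0.1586$ and $\Phi(-z_4)>0.0097$.
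\end{proof}

Our last inequality does not deteriorate as the dimension grows.

\begin{prop}\label{propFKhigh}
For $T=T(a_1,\dots,a_n)$ and every $r>0$,
\[|T|/v(T)\le e^{2r^2}\prod_{i=1}^n\max(1,a_i/r).\]
\end{prop}

\begin{proof}
By Corollary \ref{corRect}, we may replace each $a_i$ with $\min(a_i,r)$. Let $m$ be the normalized volume measure. The sharp logarithmic Sobolev inequality on the circle \cite{Wei} and its tensorization \cite{Gro} give
\[\int f^2\log f^2\,dm\le\frac{r^2}{2\pi^2}\int|\nabla f|^2dm\qquad\text{whenever }\int f^2dm=1 .\]
If $Q(f)\le0$, the right-hand side is at most $2r^2$. By Jensen's inequality, the left-hand side is at least $-\log m(\{f\ne0\})$.
\end{proof}

\section{Lower bounds on the counting function}\label{secCount}

We begin with sums in one and two variables. Let $\omega_d$ be the volume of the unit ball of $\RR^d$. For $p\in\frac12\ZZ$ with $p\ge3/2$, and $x>0$, put
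\[R_p(x):=\sum_{j\in\ZZ}\left(1-j^2/x^2\right)_+^p,\qquad W_p:=\int_{-1}^1(1-t^2)^pdt=\frac{\omega_{2p+1}}{\omega_{2p}} .\]
We have $W_p^2\ge W_pW_{p+1/2}=\pi/(p+1)$. Define
\[\theta_{3/2}=0.84,\qquad\theta_2=\theta_{5/2}=0.9,\qquad\theta_3=\theta_{7/2}=0.95,\qquad\theta_p=0.975\quad(p\ge4).\]

\begin{lem}\label{lemRiesz}
For all $x>0$, $R_p(x)\ge\theta_pW_px$. Moreover, for $x,y\ge2$,
\begin{equation}\label{eqRieszLarge}
R_{3/2}(x)\ge1.14\,x,\qquad R_{5/2}(x)\ge0.96\,x,\qquad\sum_{j,l\in\ZZ}\Big(1-\frac{j^2}{x^2}-\frac{l^2}{y^2}\Big)_+^{3/2}\ge1.15\,xy .
\end{equation}
\end{lem}

\begin{proof}
The Fourier transform of $(1-|\cdot|^2)_+^p$ on $\RR^d$, divided by its value at the origin, is $\mathcal J_{p+d/2}(2\pi|\cdot|)$, where $\mathcal J_\alpha(z)=\Gamma(\alpha+1)(2/z)^\alpha J_\alpha(z)$. For $z>\alpha\ge1/2$ one has $J_\alpha(z)^2\le\frac2\pi(z^2-\alpha^2)^{-1/2}$, by \cite[\S13.74]{Wat}. Hence, for $t\ge1$,
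\[|\mathcal J_\alpha(4\pi t)|\le\varepsilon_\alpha t^{-\alpha-1/2},\qquad\varepsilon_\alpha:=\frac{\Gamma(\alpha+1)\sqrt{2/\pi}}{(2\pi)^\alpha(16\pi^2-\alpha^2)^{1/4}} .\]
Here $\varepsilon_2<0.0115$, and $\varepsilon_\alpha<0.0077$ for $\alpha=\frac52,3,\frac72,\frac92$. For $x\ge2$, Poisson summation gives
\[R_p(x)\ge W_px\left(1-2\zeta(p+1)\varepsilon_{p+1/2}\right).\]
The last factor exceeds $0.969$ for $p=\frac32$, and exceeds $0.98$ for $p=2,\frac52,3,4$. This proves the first two bounds in \eqref{eqRieszLarge}. Since $\sum_{m\in\ZZ^2\setminus\{0\}}|m|^{-3}<4\zeta(3/2)<10.5$, the double sum is similarly at least $\frac{2\pi}5xy\,(1-0.0077\cdot10.5)>1.15\,xy$.

For $p'>p$, the function $(1-s)_+^{p'}$, $s\ge 0$, is a positive mixture of the functions $(t-s)_+^p$, $0<t<1$. So $\inf_x R_p(x)/(W_px)$ is non-decreasing in $p$; this is the argument of \cite{AL}. It is therefore enough to prove the first assertion for $p=\frac32,2,3,4$. It is obvious for $x\le1$, and it has just been proved for $x\ge2$.

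On $[1,2]$, consider $h(x)=1+2(1-x^{-2})^p-\beta x$, with $\beta\ge\theta_pW_p$ as follows.
\[\begin{array}{|c|c|c|c|c|}\hline
p&\beta&x_0&h(x_0)>&|h'(x_0)|<\\\hline
3/2&0.99&1.0152&0.005&0.002\\
2&0.96&1.087&0.0036&0.003\\
3&0.87&1.28&0.004&0.002\\
4&0.7925&1.48&0.0015&0.001\\\hline
\end{array}\]
The function $h$ is convex on $[1,x_*]$ and concave on $[x_*,2]$, where $x_*=\sqrt{(2p+1)/3}>x_0$. Its tangent at $x_0$ shows that $h>0$ on the first interval. Since $h(2)>0$, it is also positive on the second.
\end{proof}

Let us now treat general lattices in dimensions two and three. Suppose that a basis of $\Lambda$ has Gram--Schmidt lengths $a,b$ or $a,b,c$, so that $|T|=ab$ or $abc$. In the Gram--Schmidt frame, the first coordinate of $\xi\in\Lambda^*$ runs through $a^{-1}\ZZ$. Once it is fixed, the second runs through a translate of $b^{-1}\ZZ$. Once both are fixed, the third runs through a translate of $c^{-1}\ZZ$. We shall use that an open interval of length $x$ contains at least $\lceil x\rceil-1$ integers.

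\begin{prop}\label{propCount2}
If $n=2$, $a\ge2$ and $b^2\ge\frac34a^2$, then $N(T)+1>2.173\,ab$.
\end{prop}

\begin{proof}
Put $h_l=\sqrt{1-l^2/a^2}$. For an integer $K$ with $0\le K\le a$, counting the rows $|l|\le K$ gives
\begin{equation}\label{eqRows}
\frac{N(T)+1}b\ge2+4\sum_{l=1}^Kh_l-\frac{2K}b\ge2+4\sum_{l=1}^Kh_l-\frac{2.31K}a=:2.173\,a+g_K(a).
\end{equation}
For $a\ge4.5$, take $K=\lfloor a\rfloor$. As $\sum_{l=0}^Kh_l\ge\pi a/4$, we get $g_K(a)\ge(\pi-2.173)a-4.31>0$. Next, each $g_K$ is concave, and
\[g_2(2.12)>0.06,\qquad g_2(3.4)>0.3,\qquad g_3(3.4)>1.5,\qquad g_3(4.5)>1.1 .\]
This covers $2.12\le a\le4.5$.

Finally, let $2\le a\le2.12$, so that $2.173\,a<4.61$. If $b\ge2.5$, the first inequality in \eqref{eqRows} with $K=1$ gives $(N(T)+1)/b\ge1.2+2\sqrt3>4.61$. In the remaining cases $2<b<2.5$, $\sqrt3<b\le2$ and $b=\sqrt3$, the three middle rows contain at least $3+5+3$, $3+3+3$ and $2+3+2$ points respectively. Each time, $N(T)+1>4.61\,b$.
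\end{proof}

\begin{prop}\label{propCount3}
If $n=3$, $a\ge2$, $b^2\ge\frac34a^2$, $c^2\ge\frac34b^2$ and $c^2\ge\frac23a^2$, then $N(T)+1>\frac6\pi\,abc$.
\end{prop}

\begin{proof}
We sum over the three coordinates, starting with the last. Consider a lattice line in the third direction, at squared distance $1-w$ from the origin. We claim that it has at least
\begin{equation}\label{eqLine}
\frac{8c}5\Big(w-\frac1{4c^2}\Big)_+
\end{equation}
lattice points in the open unit ball. With $x=2c\sqrt w$, it suffices to show that $x^2-1\le\frac52c\,(\lceil x\rceil-1)$ for $1<x\le2c$. Note that $c>1.6$. If $c\ge2$ or $x\le3$, the inequality follows from $x+1\le\frac52c$. Otherwise $\lceil x\rceil=4$, and $x^2-1\le4c^2-1\le\frac{15}2c$.

For the second coordinate, we use
\begin{equation}\label{eqParabola}
\sum_{j\in\ZZ}\left(r^2-(j+\tau)^2\right)_+\ge\frac43r^3-\frac13r\qquad(r\ge0,\ \tau\in\RR).
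\end{equation}
To prove this, let $p$ be the number of points of $\ZZ+\tau$ in $(-r,r)$. If $p=0$, the right-hand side is non-positive. Otherwise put $d=2r-p\in[-1,1]$. The mean $m$ of these points satisfies $2|m|\le1-|d|$, and the sum equals $p\big(r^2-m^2-\frac{p^2-1}{12}\big)$. Twelve times the difference of the two sides of \eqref{eqParabola} is therefore at least $6p|d|(1-|d|)+2d(1-d^2)$, which is non-negative.

Choose $\delta\ge1/(4c^2)$, set $z_l=1-\delta-l^2/a^2$, and choose $K$ with $z_K\ge0$. From \eqref{eqLine} and \eqref{eqParabola}, with $r=b\sqrt{z_l}$, we obtain
\[N(T)\ge\frac{32}{15}\,bc\,S_K(a),\qquad S_K(a):=\sum_{|l|\le K}\sqrt{z_l}\,\Big(z_l-\frac1{3a^2}\Big).\]
It is thus enough to prove
\begin{equation}\label{eqGoal}
S_K(a)+\frac{15}{32\,bc}>0.8953\,a .
\end{equation}
We take $\delta=3/(8a^2)$ unless stated otherwise.

\emph{Case $a\ge2.5$.} Let $q=1-17/(24a^2)$ and $K=\lfloor a\sqrt q\rfloor$. By \eqref{eqRieszLarge},
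\[S_K(a)\ge q^{3/2}R_{3/2}(a\sqrt q)\ge1.14\,q^2a>0.896\,a .\]

\emph{Case $2.32\le a\le2.5$.} Here $S_2$ is increasing, and
\[S_2(2.32)>2.123>0.8953\cdot2.37,\qquad S_2(2.37)>2.2>0.8953\cdot2.45,\qquad S_2(2.45)>2.3>0.8953\cdot2.5 .\]

\emph{Case $2\le a\le2.32$.} We take $K=1$. If $bc\le5.8$, then $15/(32bc)>0.08$, while $S_1(2)>1.711$ and $S_1(2.32)>2.015$. If $bc>5.8$, then $c^2\ge\frac{\sqrt3}2bc>5$, and we take $\delta=0.05$ instead. Then $S_1(2)>1.87$ and $S_1(2.32)>2.09$. Thus $S_1+0.08$ in the first situation, and $S_1$ in the second, exceeds $0.8953\,a$ at both endpoints.

It remains to observe that $S_1$ is concave for both choices of $\delta$. Each of its terms is a weighted geometric mean of two functions $(\alpha-\beta/a^2)^{3/2}$, with $\alpha\ge0.95$ and $0\le\beta\le41/24$. Such a function is concave where $4\beta\le3\alpha a^2$, which includes $a\ge2$. This proves \eqref{eqGoal}.
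\end{proof}

For rectangular tori we add one dimension at a time. Define
\[C_2=2,\qquad C_{d+1}=\theta_{(d+1)/2}\,W_{(d+1)/2}\,C_d .\]

\begin{prop}\label{propCountN}
Let $T=T(a_1,\dots,a_n)$ with $a_1\ge\dots\ge a_n\ge2$. Then
\[N(T)\ge C_d\,a_1\cdots a_d\qquad(2\le d\le n).\]
Moreover, $N(T)\ge2.3\,|T|$ if $n=4$, and $N(T)\ge1.82\,|T|$ if $n=5$.
\end{prop}

\begin{proof}
Let $N_d(t)=\sharp\{j\in\ZZ^d:\sum_{i\le d}j_i^2/a_i^2<t\}$. Since $N(T)\ge N_d(1)$, the first assertion will follow from
\begin{equation}\label{eqInd}
N_d(t)\ge C_d\,a_1\cdots a_d\,t^{(d+1)/2}\qquad(0<t\le1).
\end{equation}

For $d=2$, put $x=a_1\sqrt t$ and $y=a_2\sqrt t$, so that $x\ge y$. Since $2\sqrt t\le\min(2,y)$, it suffices to show that $N_2(t)\ge xy\min(2,y)$. The interval $(-s,s)$ contains at least $s$ integers, and at least $\frac32s$ if $s>1$. This settles the case $y\le1$. For $y>1$, put $h=\sqrt{1-y^{-2}}$.
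\begin{itemize}
\item If $1<y^2\le2$, the three middle rows give $N_2(t)\ge(\frac32+2h)x\ge xy^2$, because $2h\ge y^2-1$.
\item If $2<y^2\le4$, then $xh>1$, so $N_2(t)\ge(\frac32+3h)x\ge xy^2$. The last inequality holds at $y^2=2$ and $y^2=4$, and in between by concavity in $y^2$.
\item If $y>2$, then $N_2(t)\ge13$, which suffices when $xy\le6$. When $xy>6$, Proposition \ref{propCount2} gives $N_2(t)>2.173\,xy-1>2xy$.
\end{itemize}

Now assume \eqref{eqInd} for $d$, and put $p=(d+1)/2$. Summing over the next coordinate gives
\[N_{d+1}(t)\ge C_d\,a_1\cdots a_d\,t^pR_p(a_{d+1}\sqrt t),\]
and Lemma \ref{lemRiesz} completes the induction.

For $n=4$, we combine \eqref{eqInd} for $d=2$ with the third bound in \eqref{eqRieszLarge}. For $n=5$, we combine \eqref{eqInd} for $d=4$, where $C_4>1.9$, with the second.
\end{proof}

\section{Reduction to tori with a short closed geodesic}\label{secReduc}

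\begin{prop}\label{propThick}
Let $T$ be as in Theorem \ref{thmMain}. If $\ell(T)\ge2$, then $4\pi^2$ is not a Courant-sharp eigenvalue of $T$.
\end{prop}

\begin{proof}
By \eqref{eqPleijel}, it suffices to show that $|T|/v(T)<N(T)+1$.

\emph{Dimensions $2$ and $3$.} By Korkine--Zolotarev reduction \cite{KZ}, $\Lambda$ has a basis whose Gram--Schmidt lengths satisfy $a=\ell(T)$ and $b^2\ge\frac34a^2$, and also $c^2\ge\frac34b^2$ and $c^2\ge\frac23a^2$ if $n=3$. These lengths are all at least $\sqrt3$ if $n=2$, and at least $\sqrt{8/3}$ if $n=3$. Corollary \ref{corRect} and Proposition \ref{propFKlow} give $1/v(T)\le2.173$ and $1/v(T)\le6/\pi$ respectively. We conclude by Propositions \ref{propCount2} and \ref{propCount3}.

From now on, $T=T(a_1,\dots,a_n)$ with $a_1\ge\dots\ge a_n\ge2$.

\emph{Dimensions $4$ to $21$.} Corollary \ref{corRect} gives $v(T)\ge v(X_n)$. Table \ref{tab} compares our bounds for $n\le10$. In each column, the product of the two bounds exceeds $1$.

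\begin{table}[ht]
\centering
\caption{Bounds from Propositions \ref{propFKlow}, \ref{propFKmid} and \ref{propCountN}\label{tab}}
\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$n$&4&5&6&7&8&9&10\\\hline
bound for $v$&Prop.~\ref{propFKlow}&\eqref{eqG2}&\eqref{eqG2}&\eqref{eqG2}&\eqref{eqG2}&\eqref{eqG4}&\eqref{eqG4}\\
$(p,q)$&&$(1,1)$&$(0,2)$&$(2,1)$&$(1,2)$&$(4,1)$&$(5,0)$\\\hline
$v(T)\ge$&0.436&0.561&0.817&0.876&1.27&1.48&2.91\\
$N(T)/|T|\ge$&2.3&1.82&1.45&1.18&0.94&0.71&0.51\\\hline
\end{tabular}
\end{table}

For $n\ge9$, we pass from $n$ to $n+2$ by increasing $p$ by one in \eqref{eqG4}. The product of that bound with $C_n$ is then multiplied by
\[3.13\cdot0.975^2\cdot\frac{2\pi}{n+3}>\frac{18}{n+3}.\]
All the partial products of $\frac{18}{12},\frac{18}{14},\dots,\frac{18}{22}$ and of $\frac{18}{13},\frac{18}{15},\dots,\frac{18}{21}$ exceed $1$. Hence $N(T)v(T)>|T|$ up to $n=21$.

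\emph{Dimensions $n\ge22$.} For $d\ge22$, set $r_d=\sqrt{2d/11}$ and $B_d=e^{2r_d^2}r_d^{-d}$. We claim that $B_d<C_d$. First,
\[2^{22}B_{22}=e^8<2982,\qquad 2^{22}C_{22}=2^{23}\,\frac{\omega_{23}}{\omega_3}\cdot0.84\cdot0.9^2\cdot0.95^2\cdot0.975^{15}>3200 .\]
Next, since $(1+1/d)^{d+1}\ge e$, we have for $d\ge22$
\[\frac{B_{d+1}}{B_d}\le e^{-3/22}\sqrt{\frac{11}{2d}}<\frac{2.05}{\sqrt d}<0.975\sqrt{\frac{2\pi}{d+3}}\le\frac{C_{d+1}}{C_d}.\]
This proves the claim.

Let $d$ be the largest index in $\{22,\dots,n\}$ with $a_d\ge r_d$. It exists because $r_{22}=2$. Put $r=\max(r_d,a_{d+1})$, with the convention $a_{n+1}=0$. Then $a_{d+1}\le r\le a_d$ and $r_d\le r\le r_{d+1}\le\sqrt d/2$. The function $s\mapsto e^{2s^2}s^{-d}$ decreases on $(0,\sqrt d/2]$. Propositions \ref{propFKhigh} and \ref{propCountN} therefore give
\[|T|/v(T)\le e^{2r^2}r^{-d}a_1\cdots a_d\le B_d\,a_1\cdots a_d<C_d\,a_1\cdots a_d\le N(T).\qedhere\]
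\end{proof}

\section{Courant-type theorem with circle symmetry}\label{secSym}

Courant's argument can be refined by restricting it to a symmetry class. This idea is due to J.~Leydold \cite{Ley}, and it is applied in \cite{Len3} to a translation of order two. We use a whole circle of translations, and we allow the eigenfunction to mix symmetry classes.

In this section, $T$ is an arbitrary flat torus of dimension $n\ge2$ with $\ell(T)<2$. Fix $\gamma\in\Lambda$ with $|\gamma|=\ell(T)$. The circle $\RR/\ZZ$ acts on $T$ by $x\mapsto x+t\gamma$. The quotient $T'$ is a flat torus of dimension $n-1$, with dual lattice $\Lambda^*\cap\gamma^\perp$.

Every $\xi\in\Lambda^*$ with $|\xi|\le1$ satisfies $\xi\cdot\gamma\in\{-1,0,1\}$. A real eigenfunction with eigenvalue $4\pi^2$ can therefore be written
\[u=u_0+\operatorname{Re}w,\qquad u_0(x+t\gamma)=u_0(x),\qquad w(x+t\gamma)=e^{2\pi it}w(x),\]
where $u_0$ and $w$ solve the same equation as $u$. On each orbit, $u$ has the form $A+B\cos(2\pi t+\beta)$. In particular, $\{u>0\}$ and $\{u<0\}$ each meet the orbit in a connected, possibly empty, set.

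It follows that \emph{if $U$ is a connected invariant open set and every orbit in $U$ meets $\{u>0\}$, then $U\cap\{u>0\}$ is connected.} Indeed, a splitting of this set into two disjoint open parts would give a splitting of $U$, by taking the orbits through each part. The same holds for $\{u<0\}$.

\begin{thm}\label{thmCircle}
If $u_0\not\equiv0$, then $\nu(u)\le\nu(u_0)$. If $u_0\equiv0$, then $\nu(u)\le\frac23(N(T)+2)$.
\end{thm}

\begin{proof}
Assume first that $u_0\not\equiv0$, and let $U$ be a positive nodal domain of $u_0$. It is invariant, and $u$ has positive mean on each of its orbits. So $U\cap\{u>0\}$ lies in a single nodal domain of $u$.

We claim that every positive nodal domain $D$ of $u$ arises in this way. If not, $u_0\le0$ on $D$. By analyticity and the strong maximum principle, $u_0<0$ on $D$, so $D$ is contained in a negative nodal domain $\Omega$ of $u_0$. The first Dirichlet eigenvalue of $\Omega$ is $4\pi^2$, and it is simple, with eigenfunction $u_0$. Since $u1_D\in H^1_0(\Omega)$ and $Q(u1_D)=0$, we get $u=\alpha u_0$ on $D$ for some $\alpha<0$. By analyticity, this holds on all of $T$. Averaging over the orbits gives $u_0=\alpha u_0$, a contradiction. The same argument applies to the negative domains, so $\nu(u)\le\nu(u_0)$.

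Assume now that $u_0\equiv0$, and let $U_1,\dots,U_k$ be the components of $\{w\ne0\}$. Each contains exactly two nodal domains of $u$, so $\nu(u)=2k$. Let $n_j$ be the number of $\xi\in\Lambda^*$ with $|\xi|<1$ and $\xi\cdot\gamma=j$. Then $N(T)=n_0+2n_1$. The functions $w_i=w1_{U_i}$ are Lipschitz and satisfy $Q(w_i)=0$.

The function $|w_i|$ is invariant, whereas the derivative of $w_i$ along $\gamma$ is not zero. In the directions orthogonal to $\gamma$, taking the modulus does not increase the derivatives. Hence $Q(|w_i|)<0$. Thus $Q$ is negative definite on a $k$-dimensional space of invariant functions, which gives $n_0\ge k$.

Suppose that $n_1<k-1$. Some non-zero combination $f$ of $w_1,\dots,w_{k-1}$ is then orthogonal to the $n_1$ characters counted by $n_1$. By symmetry, it is orthogonal to all characters with $|\xi|<1$. As $Q(f)=0$, it is an eigenfunction. This is impossible, since it vanishes on $U_k$. Hence $n_1\ge k-1$, and $N(T)\ge3k-2$.
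\end{proof}

\begin{cor}\label{corThin}
If $4\pi^2$ is Courant-sharp for $T$, then either $N(T)=1$, or $4\pi^2$ is Courant-sharp for $T'$ and $N(T')=N(T)$.
\end{cor}

\begin{proof}
Let $\nu(u)=N(T)+1$. If $u_0\equiv0$, Theorem \ref{thmCircle} forces $N(T)=1$. Otherwise $u_0$ descends to an eigenfunction on $T'$ with the same number of nodal domains, and Theorems \ref{thmCircle} and \ref{thmCourant} give
\[N(T)+1\le\nu(u_0)\le N(T')+1\le N(T)+1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The eigenvalue $0$ is Courant-sharp. Call $\lambda>0$ \emph{one-dimensional} if there are a primitive $\xi\in\Lambda^*$ and an integer $m\ge1$ such that
\[\lambda=4\pi^2m^2|\xi|^2\qquad\text{and}\qquad\{\eta\in\Lambda^*:|\eta|<m|\xi|\}=\{j\xi:j\in\ZZ,\ |j|<m\}.\]
For $n\ge 2$, the second condition says that $|\xi|=\rho_1$ and $m\rho_1\le\rho_2$. So the one-dimensional eigenvalues are the positive numbers listed in the theorem. They are Courant-sharp, since $\kappa(\lambda)=2m$ and $\cos(2\pi m\,\xi\cdot x)$ has $2m$ nodal domains.

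Conversely, we show by induction on $n$ that every positive Courant-sharp eigenvalue is one-dimensional. This is clear for $n=1$. For $n\ge2$, we rescale so that the eigenvalue is $4\pi^2$. By Proposition \ref{propThick}, $\ell(T)<2$, so Corollary \ref{corThin} applies. If $N(T)=1$, the eigenvalue is one-dimensional with $m=1$.

Otherwise it is Courant-sharp for $T'$. If $T$ is rectangular, then $\gamma$ is one of its sides, so $T'$ is rectangular. If $n\le3$, then $T'$ has dimension at most two. By induction, the eigenvalue is one-dimensional for $T'$. Since $N(T')=N(T)$, the two dual lattices have the same points in the open unit ball. The eigenvalue is therefore one-dimensional for $T$.
\end{proof}

\begin{rem}\label{remOpen}
The hypothesis on $T$ was used only through Proposition \ref{propThick}. To extend Theorem \ref{thmMain} to all flat tori, it would suffice to show that $4\pi^2$ is not Courant-sharp when $n\ge4$, $\ell(T)\ge2$ and $N(T)>1$.
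\end{rem}

\end{document}
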